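\documentclass[reqno]{amsart}
\usepackage{amssymb,bm}

\title{Fields with several derivations that need not commute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\gDF}{\text{$\g$-$\mathrm{DF}$}}
\newcommand{\dee}{\mathrm d}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\begin{abstract}
Pierce showed that the theory of fields with $m$ commuting derivations has a model-companion. This remains true when further derivations are added, subject to any compatible triangular system of linear bracket equations. The original derivations may instead be free, if each new derivation obeys one equation. In particular, any single Lie relation that has degree one in some derivation gives a theory with a model-companion, in every characteristic. For degree two this is false.
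\end{abstract}

\maketitle

What laws may be imposed on several derivations of a field, if the solubility of differential equations is to remain a first-order matter? David Pierce \cite{Pierce} showed that commutativity is one such law: the theory of fields with $m$ commuting derivations has a model-companion, whatever the characteristic. Here I show that many other laws will do.

Begin with derivations $\partial_0,\dots,\partial_{m-1}$ that commute, or just span a finite-dimensional Lie algebra. Adjoin further derivations in stages. Require those of each stage to satisfy a compatible system of linear equations, such as
\begin{equation*}
[\partial_0,t]-[\partial_1,[\partial_1,t]]=v,
\end{equation*}
where the right members are arbitrary Lie polynomials in the derivations already present. The resulting theory has a model-companion (Corollary~\ref{cor:main}, of Theorem~\ref{thm:main}). Pierce's theorem is the case where the $\partial_j$ commute and nothing is adjoined. One may also begin with derivations that obey no law, provided each new derivation is given just one equation. Thus there is a model-companion for \emph{any one Lie relation that has degree one in some derivation} (Corollary~\ref{cor:one}). Examples are
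\begin{align*}
[\partial_0,\partial_1]+\dots+[\partial_{2g-2},\partial_{2g-1}]&=0,&
\sum_{j<m}[\partial_j,[\partial_j,t]]&=0.
\end{align*}

One would like to drop the condition on the degree, but this cannot be done. In characteristic $0$, there is no model-companion for two derivations satisfying the single law
\begin{equation}\label{eqn:bad}
\bigl[[t,\partial],[[t,\partial],\partial]\bigr]=0,
\end{equation}
which is quadratic in $t$ (Theorem~\ref{thm:quadratic}). Nor may the coefficients of the linear equations involve derivations adjoined earlier (Theorem~\ref{thm:variable}); nor may the initial Lie algebra be solvable of infinite dimension (Theorem~\ref{thm:solvable}). I do not have a classification of all laws that admit a model-companion.

In \S\ref{sect:mt}, I recall the test for a model-companion that will be used. In \S\ref{sect:lie}, I review the known cases and an obstruction that comes from linear equations. In \S\ref{sect:few}, I define the laws to be considered and give the counterexamples. The model-companion is obtained in \S\ref{sect:resolution}.

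\section{Model-theoretic background}\label{sect:mt}

All theories in this paper are inductive. Such a theory has a model-companion just in case its existentially closed models form an elementary class \cite{ES}, \cite[\S8.3]{Hodges}. An elementary substructure of an existentially closed model is existentially closed. A class closed under isomorphisms, elementary substructures, and ultraproducts is elementary. Hence:

\begin{lemma}\label{lem:ultra}
An inductive theory has a model-companion if and only if every ultraproduct of existentially closed models is existentially closed.
\end{lemma}

Suppose $K$ is an ultraproduct of fields $K_i$. An object $X$ that is given by finitely many elements of $K$, such as a polynomial or a matrix, has \textbf{components} $X_i$, which are well defined for almost all $i$. In fields, an inequation can be traded for an equation in one more unknown. Our task will therefore be to show that, if a system of equations over $K$ is soluble in an extension of $K$, then almost all of its components are soluble in extensions of the $K_i$. This way of getting uniformity is that of van den Dries and Schmidt \cite{vdDS}. It proves that axioms exist, without displaying them.

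\section{Fields with a Lie algebra of derivations}\label{sect:lie}

Fix a commutative ring $k$. Every field will be a $k$-algebra, with the elements of $k$ named. Every derivation will be $k$-linear, and unmarked tensor products are over $k$. By letting $k=\mathbb Z$, we leave the characteristic unspecified.

Let $\g$ be a finitely generated Lie algebra over $k$. A \textbf{$\g$-field} is a field on which $\g$ acts by derivations. The theory of these, with a symbol for each generator, is $\gDF$. The following is familiar for commuting derivations.

\begin{lemma}\label{lem:separable}
If $K$ is an ultraproduct of existentially closed $\g$-fields, then every $\g$-field $L$ extending $K$ is separable over $K$.
\end{lemma}

\begin{proof}
We may assume the characteristic is a prime $p$. To any $\g$-field of this characteristic, the $p$-th root of a constant can be adjoined, if it is missing, as a new constant. So all constants of an existentially closed $\g$-field are $p$-th powers. As $\g$ is finitely generated, this property passes to $K$. Now $K$ and the constants of $L$ are linearly disjoint over the constants of $K$, as one sees by differentiating a shortest linear relation with one coefficient equal to $1$. Hence $K$ and $L^p$ are linearly disjoint over $K^p$.
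\end{proof}

\subsection{Known cases}

For commuting derivations, the model-companion is due to Tracey McGrail \cite{McGrail} in characteristic $0$, and to Pierce \cite{Pierce} in general. Yoav Yaffe \cite{Yaffe}, in characteristic $0$, and Pierce also treat derivations whose linear span is closed under the bracket. (They allow the structure constants to be non-constant, as I shall not.) Jan Dobrowolski and Omar Le\'on S\'anchez \cite{DLS} extend Pierce's method to higher-order operators obeying commutation rules of this finite-dimensional kind.

At the other extreme, derivations obeying no law are among the free operators of Rahim Moosa and Thomas Scanlon \cite{MS}; for positive characteristic, see \cite{BHKK}. In characteristic $0$, Le\'on S\'anchez and Moosa \cite{LSM} allow free operators that commute with finitely many commuting derivations. So, in the cases that I know from the literature, $\g$ is finite-dimensional, or free, or the product of a free algebra with an abelian one. All of these algebras are triangular in the sense of \S\ref{subsect:triangular}.

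\subsection{Linear equations}

If $L$ is a $\g$-field, let $D_L(\g)$ be the ring $L\otimes U(\g)$ of linear differential operators, in which $\partial a=a\partial+\partial(a)$ when $\partial\in\g$ and $a\in L$. Modules will be left modules. Examples are $L$ itself and, if $K$ is a $\g$-subfield, the spaces $\Omega_L=\Omega_{L/k}$ and $\Omega_{L/K}$ of K\"ahler differentials, where $\partial(\dee a)=\dee(\partial a)$. If $M$ is a $D_L(\g)$-module and $V$ is a $\g$-module, then $V\otimes M$ is a $D_L(\g)$-module under the diagonal action. The fraction field of $\Sym_LM$ is a $\g$-field. For an extension $L'$ of $L$, the functor $L'\otimes_L{-}$ takes $D_L(\g)$-modules to $D_{L'}(\g)$-modules, exactly and faithfully.

\begin{lemma}\label{lem:linear}
Let $L$ be a $\g$-field, and let $\fb\to\g$ be a homomorphism such that $L\otimes\fb\to L\otimes\g$ is injective. Suppose $W\subseteq X$ are $D_L(\fb)$-modules. Then every $D_L(\fb)$-linear map $W\to L$ extends to one from $X$ into a $\g$-field that is a purely transcendental extension of $L$.
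\end{lemma}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, $D_L(\g)$ is a free right $D_L(\fb)$-module. So we can induce $W$ and $X$ up to $\g$, and assume $\fb=\g$. The pushout $Y$ of $X$ and $L$ over $W$ includes $L$. Let $e$ be the element $1$ of this copy of $L$. Then $\Sym_L(Y)/(e-1)$ is a polynomial ring over $L$ on which $\g$ acts, and its fraction field is as desired.
\end{proof}

Eklof and Sabbagh \cite{ES} found that the theory of modules over a ring has a model-companion just when the ring is coherent. The necessity carries over to fields.

\begin{lemma}\label{lem:coherent}
If $k$ is a field and $\gDF$ has a model-companion, then $U(\h)$ is left coherent for every subalgebra $\h$ of $\g$.
\end{lemma}

\begin{proof}
By faithful flatness, we may assume $\h=\g$. Suppose the module $Z$ of relations among some elements $u_0,\dots,u_{n-1}$ of $U(\g)$ is not finitely generated. Write it as the union of a chain of finitely generated submodules $Z_i$. Let $K_i$ be an existentially closed extension of the fraction field of $\Sym(U(\g)^n/Z_i)$, and let $\beta_0,\dots,\beta_{n-1}$ be the images there of the standard basis. The system $\bigwedge_lu_lx=\beta_l$ has no solution in $K_i$, since the $\beta_l$ do not satisfy all relations in $Z$. In a non-principal ultraproduct they do satisfy them, so the system is soluble in an extension, by Lemma~\ref{lem:linear}. This contradicts Lemma~\ref{lem:ultra}.
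\end{proof}

\subsection{Solvable algebras}

Among solvable Lie algebras, the known cases are the only ones. The argument is modelled on that of Bieri and Strebel \cite{BS} for groups; for Lie algebras, compare \cite{BG}.

\begin{theorem}\label{thm:solvable}
Suppose $k$ is a field and $\g$ is finitely generated and solvable. Then $\gDF$ has a model-companion if and only if $\g$ is finite-dimensional.
\end{theorem}

\begin{proof}
Sufficiency is a case of Corollary~\ref{cor:main}. Suppose there is a model-companion. It is enough to show that, if $\fn$ is a locally finite-dimensional subalgebra normalized by an element $t$, then $\fn+kt$ is locally finite-dimensional; for we can then climb the derived series. For this, it is enough to show that, when $y\in\fn$, the elements $y_j=(\ad t)^jy$ span a finite-dimensional space.

Suppose they do not. Then $t\notin\fn$, and the finite-dimensional subalgebras $\fn_j$ generated by $y_0,\dots,y_j$ increase strictly. Let $B_j=U(\fn_j)$ and $B=\bigcup_jB_j$. The ring $R=\bigoplus_jBt^j$ is coherent, by Lemma~\ref{lem:coherent}. So the annihilator $J$ of the class of $y$ in $R/Rt$ is generated by the set $J_s$ of its elements of degree at most $s$ in $t$, for some positive $s$. An element $\sum b_jt^j$ lies in $J$ just when $\sum b_jy_j=0$. Hence the coefficients of $t^j$ in elements of $J_j$ form the annihilator $I_j$ of the class of $y_j$ in $B/B\fn_{j-1}$.

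Write an element of $J$ as $\sum_{j\leq e}t^jf_j$, with each $f_j$ in $J_s$ and with $e$ minimal. If $e>0$, then $f_e$ has degree exactly $s$, so the element has the same leading coefficient as $f_e$. Therefore $I_{s+2}=I_s$. Now consider the $B_{s+1}$-module generated by $1$ in $B/I_j$. When $j=s$, it is induced from a non-zero $B_s$-module, so it is infinite-dimensional. When $j=s+2$, it embeds in $\fn_{s+2}/\fn_{s+1}$. This is a contradiction.
\end{proof}

\section{Fields with few relations}\label{sect:few}

\subsection{Triangular presentations}\label{subsect:triangular}

From now on, $\fb$ is a Lie algebra over $k$ with generators $\partial_0,\dots,\partial_{m-1}$. These are either a basis of $\fb$ as a $k$-module (the \textbf{finite case}) or free generators of $\fb$ (the \textbf{free case}). Write $U$ for $U(\fb)$, and use a dot for its adjoint action.

Call $\g$ \textbf{triangular} over $\fb$ if it is the last term of a finite sequence that begins with $\fb$, in which each term arises from the preceding term $\h$ by adding generators $t_0,\dots,t_{\ell-1}$ and finitely many relations
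\begin{equation}\label{eqn:step}
\sum_{j<\ell}u_{\alpha j}\cdot t_j=v_{\alpha},
\qquad u_{\alpha j}\in U,\quad v_{\alpha}\in\h,
\end{equation}
subject to the following conditions, for every field $\kappa$ over $k$.
\begin{enumerate}
\item\label{item:compatible}
The equations are \textbf{compatible}: if $c_{\alpha}\in\kappa\otimes U$ and $\sum_{\alpha}c_{\alpha}u_{\alpha j}=0$ for each $j$, then $\sum_{\alpha}c_{\alpha}\cdot v_{\alpha}=0$ in $\kappa\otimes\h$.
\item\label{item:single}
In the free case, there is one new generator and one relation $u\cdot t=v$, and $u$ is non-zero in $\kappa\otimes U$.
\end{enumerate}
Compatibility is automatic in the free case, since $\kappa\otimes U$ has no zero-divisors. It is also automatic when the right members are $0$. The $\fb$-modules $V=U^{\ell}/\sum_{\alpha}U(u_{\alpha j})_{j<\ell}$ that can arise will be called \textbf{admissible}. In the finite case, these are all finitely presented modules. In the free case, they are the modules $U/Uu$, with $u$ as in~\eqref{item:single}.

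Condition~\eqref{item:single} is needed. With two equations for each of two new generators, we could present the product of two free Lie algebras of rank $2$. By an example of Roos \cite[Thm~3.3]{PS}, this has a finitely generated graded subalgebra that is not finitely presented. The augmentation ideal of that subalgebra is then not finitely presented, so Lemma~\ref{lem:coherent} rules out a model-companion.

\subsection{A counterexample}

Linearity in~\eqref{eqn:step} is also needed. The law~\eqref{eqn:bad} is built somewhat like the relator of the Baumslag--Gersten group.

\begin{theorem}\label{thm:quadratic}
Let $k$ be a field of characteristic $0$. The theory of fields with two derivations $\partial$ and $t$ satisfying~\eqref{eqn:bad} has no model-companion.
\end{theorem}

\begin{proof}
Let $s=[t,\partial]$. The law says that $s$ commutes with $[\partial,s]$. Make $k(\beta)$ into a model by letting $\partial\beta=\beta$ and $t\beta=0$, and let $K$ be an existentially closed extension. For a constant $c$, consider the system
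\begin{align}\label{eqn:resonant}
\partial x&=-c\,sx,&[\partial,s]x&=s^2x,&tx&=\beta.
\end{align}
By induction on $j$, the first two equations give
\begin{equation}\label{eqn:ladder}
\partial s^jx=(j-c)s^{j+1}x.
\end{equation}

Suppose $c$ is a natural number $N$. Then $\partial^{N+1}x=0$, so
\begin{equation*}
0=t\partial^{N+1}x=\partial^{N+1}\beta+\sum_{j\leq N}\partial^{N-j}s\partial^jx
=\beta+(-1)^NN!\,s^{N+1}x,
\end{equation*}
since by~\eqref{eqn:ladder} only the term with $j=N$ survives. But $\partial-s$ kills $s^{N+1}x$ and does not kill $\beta$. So~\eqref{eqn:resonant} has no solution in $K$.

Now let $K^*$ be a non-principal ultrapower of $K$ over $\mathbb N$, and let $c$ be the class of the sequence $(0,1,2,\dots)$. Then~\eqref{eqn:resonant} has no solution in $K^*$. Adjoin independent transcendentals $x_0,x_1,\dots$, and extend $s$ and $\partial$ by the rules
\begin{align*}
sx_j&=x_{j+1},&\partial x_j&=(j-c)x_{j+1}.
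\end{align*}
Then $[\partial,s]x_j=x_{j+2}$, so $s$ still commutes with $[\partial,s]$. As no $j-c$ is $0$, the $\partial^jx_0$ are also independent generators of the new field. So we can extend $t$ by the rules
\begin{align*}
tx_0&=\beta,&t(\partial^{j+1}x_0)&=\partial\bigl(t(\partial^jx_0)\bigr)+s(\partial^jx_0).
\end{align*}
Then $[t,\partial]=s$. We have an extension of $K^*$ in which $x_0$ solves~\eqref{eqn:resonant}, and Lemma~\ref{lem:ultra} applies.
\end{proof}

I do not know whether a single relation can fail in this way in positive characteristic.

\subsection{A counterexample in every characteristic}

Finally, the coefficients in~\eqref{eqn:step} cannot be allowed to come from $U(\h)$.

\begin{theorem}\label{thm:variable}
Over any field $k$, there is no model-companion for the theory of fields with five derivations satisfying
\begin{equation*}
[\partial_0,\partial_1]=[\partial_0,t_0]=[\partial_1,t_1]=[t_0+t_1,t_2]=0.
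\end{equation*}
\end{theorem}

\begin{proof}
Given a non-zero constant $q$, let $C=k(q)$ and $M=C[z,z^{-1}]$. Let $\partial_0$ and $\partial_1$ act on $M$ as multiplication by $z+z^{-1}$ and $z+qz^{-1}$ respectively, and let
\begin{align*}
t_0f(z)&=(z+z^{-1})f(z^{-1}),&t_1f(z)&=-(z+z^{-1})f(qz^{-1}).
\end{align*}
The first three relations hold on $M$. If $s=t_0+t_1$, then
\begin{equation}\label{eqn:q}
sz^j=(1-q^j)(z^{1-j}+z^{-1-j}).
\end{equation}
The pair $(z^0,z^1)$ is a basis of $M$ over $C[\partial_0]$, and also over $C[\partial_1]$. So a pair $(x_0,x_1)$ from a model determines a $C[\partial_0]$-linear map $\phi$ from $M$ into the model, where $\phi(z^j)=x_j$ when $j<2$. Consider the system
\begin{equation}\label{eqn:qsystem}
\bigwedge_{g\in\{\partial_1,t_0,t_1\}}\ \bigwedge_{j<2}\phi(gz^j)=gx_j
\quad\text{and}\quad t_2x_1=\beta.
\end{equation}
Its coefficients, apart from $\beta$, are fixed polynomials in $q$. For a solution, $\phi$ commutes with $\partial_1$ and $t_0$, since these commute with $\partial_0$. Then $\phi$ commutes also with $t_1$, since this commutes with $\partial_1$.

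Let $K$ be an existentially closed model whose constants include the algebraic closure of $k$, with an element $\beta$ such that the $s^j\beta$ are algebraically independent over $k$. (To get this, start with a field on which only $t_0$ acts non-trivially.) If $q^N=1$ for some positive $N$, then by~\eqref{eqn:q} the span of the $z^j$ with $\lvert j\rvert\leq N$ is closed under $s$. So $f(s)z=0$ for some non-zero polynomial $f$ over $C$. A solution of~\eqref{eqn:qsystem} would then give $f(s)\beta=t_2f(s)x_1=0$. So there is no solution.

In an ultrapower $K^*$, let $q$ be the class of a sequence of roots of unity whose orders tend to infinity. Then $q$ is not a root of unity, and~\eqref{eqn:qsystem} has no solution in $K^*$. By~\eqref{eqn:q}, the elements $z^0$, $s^jz$, and $s^jz^{-1}$ (where $j\geq0$) form a basis of $M$ over $C$, and $sz^0=0$. The first four derivations act on the fraction field of $\Sym_{K^*}(K^*\otimes_CM)$. Extend $t_2$ so that it takes $s^jz$ to $s^j\beta$ and the other basis elements to $0$. Then $t_2$ commutes with $s$, and $(z^0,z^1)$ solves~\eqref{eqn:qsystem}.
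\end{proof}

The enveloping algebra here is an iterated amalgam of polynomial rings over polynomial rings, so it is coherent, by \AA berg's theorem \cite{Aberg}. Thus the converse of Lemma~\ref{lem:coherent} fails.

\section{Resolution}\label{sect:resolution}

We shall remove the adjoined derivations, one stage at a time. Whether a new derivation $t$ can be given prescribed values at some elements $x_l$ depends on the linear relations among the tensors $t\otimes\dee x_l$. So the induction must keep track of these relations, along with the equations. The counterexamples work because new relations of this kind appear at unbounded height. We shall see that relations over $\fb$ do not behave so.

\subsection{Terminology}

Write $D_L$ for $D_L(\fb)$. A \textbf{monomial} $\theta$ is a word in the $\partial_j$, with indices in non-decreasing order in the finite case. Its \textbf{height} $\lvert\theta\rvert$ is its length. The monomials form a basis of $U$. Under the filtration by height, $\gr U$ is a polynomial ring in the finite case and a free algebra in the free case. The image of $\theta$ there is $\bar\theta$.

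Given a $\fb$-field $K$, let $A$ be the ring $K[\theta x_l\colon l<n]$ of differential polynomials. Let $X_d$ be the set of its variables of height $d$, and let $A_d=K[X_0,\dots,X_d]$. At a point with coordinates in a $\fb$-field $L$, an element $f$ of $A$ has the differential
\begin{equation*}
\dee f=\sum_{\theta,l}\frac{\partial f}{\partial(\theta x_l)}\,\theta e_l\in D_L^n,
\end{equation*}
and $\dee(\theta f)=\theta\,\dee f$. If $f$ is considered as an element of $A_e$, then the part of $\dee f$ of height $e$, taken in $(L\otimes\gr U)^n$, is the \textbf{symbol} $\sigma(f)$. If also $\lvert\theta\rvert>0$, then $\theta f$ has degree at most one in $X_{e+\lvert\theta\rvert}$, and the coefficients of these variables are those of $\bar\theta\sigma(f)$.

I shall use Gr\"obner bases for submodules of free modules; for rings of differential operators, see \cite{KLMP}. In the finite case, submodules of $D_L^n$ have finite Gr\"obner bases for orders that refine height. In the free case the theory is simpler (compare \cite{Lewin}). Order words by length and then lexicographically, and compare components either before or after words. If no leading term of a set is a left multiple of another, then the multiples of its elements by words have distinct leading terms. So the set is a Gr\"obner basis, and a free basis, of the module that it generates. Every submodule has such a basis, so \emph{submodules of free modules are free}. A finitely generated submodule has a finite such basis, obtained by reducing the generators by one another.

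That a finite set is a Gr\"obner basis of the module with given generators is witnessed by finitely many identities. Over an ultraproduct, it therefore remains true of almost all components. In particular:

\begin{lemma}\label{lem:groebner}
Let $L$ be an ultraproduct of fields $L_i$ with finitely many derivations, possibly zero. Let $D$ be the ring of operators that these generate over $L$, either freely or as commuting operators. Let $D'$ be $D$ or, in the commuting case, the subring generated by $L$ and some of the operators. Suppose $w$ is a finite tuple in the cokernel of a finite matrix $N$ over $D$. Then the $D'$-relations of $w$ are generated by the rows of a finite matrix $\rho$. For every such $\rho$ and almost all $i$, the rows of $\rho_i$ generate the $D_i'$-relations of $w_i$ in the cokernel of $N_i$.
\end{lemma}

\begin{proof}
Say $w$ has length $e$. Take the submodule of $D^e\oplus D^n$ generated by the pairs $(e_l,-w_l)$ and the rows of $(0,N)$. The relations of $w$ form its intersection with $(D')^e$. Generators of this intersection are read off from a Gr\"obner basis for an elimination order. Any two finite generating sets are linked by finitely many identities.
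\end{proof}

When the derivations are zero, the lemma covers syzygies, elimination ideals, and ideal membership in polynomial rings.

\subsection{A solubility condition}

This subsection concerns $\fb$ alone. It is a variant of the arguments of Rosenfeld \cite{Rosenfeld} and Pierce \cite{Pierce}, phrased in terms of symbols as in \cite{Goldschmidt}, so as to cover the free case and to give control of differentials.

Let $F$ be a finite family in $A$. Suppose each member $f$ is assigned a height $e(f)$, at most $r$, such that $f\in A_{e(f)}$. Let $I_d$ be the ideal of $A_d$ generated by the $\theta f$ with $\lvert\theta\rvert+e(f)\leq d$. Then $\partial_jI_d\subseteq I_{d+1}$. Assume that $I_r$ is prime, and let $L_r$ be the fraction field of $A_r/I_r$. When $d\geq r$, let
\begin{equation*}
R_d=L_r\otimes_{A_r}A_d/I_d.
\end{equation*}
Let $Z$ be the graded module of relations, over $L_r\otimes\gr U$, among the symbols $\sigma(f)$. If $d>r$, an element $\zeta$ of $Z_d$ is a relation $\sum c_{\theta f}\bar\theta\sigma(f)=0$, where $c_{\theta f}\in L_r$ and $\lvert\theta\rvert+e(f)=d$. Its \textbf{obstruction} is the element
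\begin{equation*}
o(\zeta)=\sum c_{\theta f}\,\theta f
\end{equation*}
of $R_{d-1}[X_d]$. This lies in $R_{d-1}$, since the variables in $X_d$ cancel. Call $F$ \textbf{passive} if $I_r$ is prime, $L_r/K$ is separable, and all obstructions vanish.

The ring $R_d$ is obtained from $R_{d-1}[X_d]$ by imposing inhomogeneous linear equations whose matrix has entries in the field $L_r$. So, if $o$ vanishes on $Z_d$, then $R_d$ is a polynomial ring over $R_{d-1}$. As its variables we may take any subset of $X_d$ that gives a basis of the cokernel of that matrix. Hence, if $F$ is passive, then $R=\bigcup_dR_d$ is a polynomial ring over $L_r$. It is a localization of the quotient of $A$ by the differential ideal generated by $F$. Its fraction field $K(F)$ is therefore a separable $\fb$-field extension of $K$, and
\begin{equation}\label{eqn:omega}
\Omega_{K(F)/K}=D_{K(F)}^n\Big/\sum_{f\in F}D_{K(F)}\,\dee f.
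\end{equation}

\begin{lemma}\label{lem:obstruction}
If $o$ vanishes on a set of homogeneous generators of $\bigoplus_{d>r}Z_d$, then it vanishes everywhere.
\end{lemma}

\begin{proof}
As $o$ is $L_r$-linear, it is enough to show that $o(\zeta)=0$ implies $o(\bar\partial_j\zeta)=0$. Say $\zeta\in Z_d$. After multiplying $\zeta$ by a non-zero element of $A_r/I_r$, we may assume that its coefficients come from $A_r$ and that $\sum c_{\theta f}\,\theta f\in I_{d-1}A_d$. Apply $\partial_j$. Since each $\theta f$ is in $I_d$, we get $\sum c_{\theta f}\,\partial_j\theta f\in I_dA_{d+1}$. Finally, $\partial_j\theta$ differs from a monomial by terms of lower height, and these take $f$ into $I_d$.
\end{proof}

\begin{lemma}\label{lem:exist}
Let $\bm a$ be a tuple from a separable $\fb$-field extension $L$ of $K$, and let $F_0$ be a finite subset of $A$ vanishing at $\bm a$. Then there is a passive family $F$ such that $F_0\subseteq I_r$ and evaluation at $\bm a$ extends to a homomorphism $R\to L$.
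\end{lemma}

\begin{proof}
Let $P$ be the ideal of $\bm a$, let $P_d=P\cap A_d$, and let $L_d$ be the subfield of $L$ generated by the image of $A_d$. For a large $r$, let $F$ consist of generators of each $P_e$ with $e\leq r$, these being assigned height $e$. Then $I_r=P_r$, and this includes $F_0$. Evaluation gives maps $R_d\to L_d$, which kill the obstructions. It remains to see that the obstructions vanish.

In the free case, $Z_{d+1}=\bigoplus_j\bar\partial_jZ_d$ when $d\geq r$. The obstructions on $Z_{r+1}$ lie in $R_r$, which is $L_r$, so they vanish. Now Lemma~\ref{lem:obstruction} applies.

In the finite case, we may assume $L=\bigcup_dL_d$. Let $N$ be the kernel of $D_L^n\to\Omega_{L/K}$, and let $N_d$ consist of its elements of height at most $d$. By Hilbert's basis theorem, $\gr N$ is generated in degrees up to some $e$. I claim that, for all large $d$, the space $N_d$ is spanned by the $\dee f$ with $f$ in $P_d$. Equivalently, $L\otimes_{L_d}\Omega_{L_d/K}$ embeds in $\Omega_{L/K}$. This is clear in characteristic $0$.

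In characteristic $p$, choose among the variables of $A_e$ a maximal set $Y$ whose values are $p$-independent over $KL^p$. The differentials of these values are independent. For each other variable $y$ of $A_e$, there is an element $f=gy-h$ of $P$, where $g\in K[A^p]\smallsetminus P$ and $h\in K[A^p][Y]$. The corresponding $\dee f$ span $N_e$. These finitely many $f$ lie in $A_e[A_c^p]$ for some $c$. If $d\geq\max(c,e)$, then $N_d$ is spanned by the $\dee(\theta f)$ with $\lvert\theta\rvert\leq d-e$. Each such $\theta f$ is in $P_d$, because derivations kill $p$-th powers. This proves the claim.

Take $r$ to be at least $e$, and so large that the claim holds when $d\geq r$. As $L_d/K$ is separable, counting dimensions gives
\begin{equation*}
\trdeg(L_d/L_{d-1})=\lvert X_d\rvert-\dim\gr_dN
\end{equation*}
when $d>r$. Also $\gr_dN$ is then spanned by the $\bar\theta\sigma(f)$ of degree $d$, where $f\in F$. Suppose inductively that $R_{d-1}\to L_{d-1}$ is injective. Then $o$ vanishes on $Z_d$, so $R_d$ is a polynomial ring over $R_{d-1}$ in $\trdeg(L_d/L_{d-1})$ variables. Their images generate $L_d$ over $L_{d-1}$, so they are algebraically independent. Thus $R_d\to L_d$ is injective.
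\end{proof}

\begin{lemma}\label{lem:lift}
Suppose $K$ is an ultraproduct of $\fb$-fields $K_i$, and $F$ is passive over $K$. Then almost all $F_i$ are passive, and $K(F)$ embeds over $K$ in the ultraproduct of the $K_i(F_i)$, with $x_l$ going to the class of the $x_l$.
\end{lemma}

\begin{proof}
Primeness of an ideal with generators of given number and degree is a first-order condition on their coefficients \cite{vdDS}. So almost all $I_{r,i}$ are prime. By Lemma~\ref{lem:groebner}, a polynomial outside $I_r$ has almost all components outside the $I_{r,i}$. Hence $L_r$ embeds in the ultraproduct of the $L_{r,i}$.

Choose among the variables a separating transcendence basis $Y$ of $L_r/K$. By Lemma~\ref{lem:groebner} again, $I_{r,i}\cap K_i[Y]=0$ for almost all $i$. The separable equations of the other variables over $K(Y)$ pass to almost all components. So almost all $L_{r,i}/K_i$ are separable.

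By the same lemma, $\bigoplus_{d>r}Z_d$ has finitely many homogeneous generators, and their components generate the corresponding module for almost all $i$. The vanishing of their obstructions is witnessed by finitely many polynomial identities. By Lemma~\ref{lem:obstruction}, almost all $F_i$ are passive.

Finally, for each $d$, the variables chosen for $R_d$ over $R_{d-1}$ serve also for $R_{d,i}$ over $R_{d-1,i}$, for almost all $i$, since this is a condition on minors of a matrix over $L_r$. So the natural map from $R$ to the ultraproduct of the $R_i$ is injective.
\end{proof}

\subsection{Relations among differentials}

Throughout this subsection, $V$ is admissible. In the next lemma, it matters that $M$ need not be finitely presented. The use of a skew field to obtain finite generation is borrowed from Jaikin-Zapirain and Linton \cite{JZL}.

In the free case, where $V=U/Uu$, we have an exact sequence of $D_L$-modules
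\begin{equation}\label{eqn:resolution}
0\longrightarrow U\otimes M\xrightarrow{\ \mu\ }U\otimes M\longrightarrow V\otimes M\longrightarrow0,
\end{equation}
where $\mu(h\otimes\omega)=hu\otimes\omega$. The module $U\otimes M$ is free on the $1\otimes\omega$, as $\omega$ ranges over an $L$-basis of $M$. In Sweedler's notation, with antipode $S$, we have
\begin{equation}\label{eqn:mu}
\mu(1\otimes\omega)=\sum u_{(1)}\bigl(1\otimes S(u_{(2)})\omega\bigr).
\end{equation}

\begin{lemma}\label{lem:finite}
For every $\fb$-field $L$ and every $D_L$-module $M$, the relations of a finite tuple in $V\otimes M$ are finitely generated.
\end{lemma}

\begin{proof}
In the finite case, $D_L$ is Noetherian. In the free case, filter $D_L$ by order, so that all elements of $\fb$ have order at most one. The associated graded ring is a commutative domain. By a theorem of Cohn, a filtered ring whose associated graded ring is an Ore domain embeds in a skew field $Q$, to which the order function extends as the negative of a valuation \cite[\S2.6]{Cohn}, \cite{Lichtman}.

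By~\eqref{eqn:mu}, the matrix of $\mu$ is $u$ times the identity, plus a matrix whose entries have lower order than $u$. So $\mu$ remains injective over $Q$, as one sees by looking at a coordinate of greatest order. Thus $\Tor_1^{D_L}(Q,V\otimes M)=0$. Since submodules of free modules are free, $\Tor_2$ vanishes identically. Hence $\Tor_1^{D_L}(Q,X)=0$ for every submodule $X$ of $V\otimes M$. If $X=D_L^e/Y$, this means that $Q\otimes_{D_L}Y$ embeds in $Q^e$. So the free module $Y$ has rank at most $e$.
\end{proof}

\begin{lemma}\label{lem:uniform}
Let $L$ be an ultraproduct of $\fb$-fields $L_i$. Let $M$ and $M_i$ be the cokernels of a finite matrix $N$ over $D_L$ and of its components. If the rows of $\rho$ generate the relations of a finite tuple $w$ in $V\otimes M$, then the rows of $\rho_i$ generate the relations of $w_i$ in $V\otimes M_i$, for almost all $i$.
\end{lemma}

\begin{proof}
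In the finite case, let $\fc=\fb\times\fb$ act on the fields through its second factor. Then $V\otimes M$ is a $D_L(\fc)$-module. It has a finite presentation, made from those of $V$ and $M$, whose components present the $V\otimes M_i$. We want the relations of $w$ over the diagonal copy of $\fb$. For this we may replace the $L_i$ with $\fc$-field extensions, and so pass to commuting derivations, as in \cite[\S3]{Pierce}. Namely, take the fraction field of the symmetric algebra of
\begin{equation*}
D_{L_i}(\fc)^m\oplus\bigl(D_{L_i}(\fc)/D_{L_i}(\fc)\fb\bigr)^m,
\end{equation*}
and let $\tau_0,\dots,\tau_{2m-1}$ be the generators of this module. The matrix of values of a suitable basis of $\fc$ at the $\tau_j$ is block triangular, with generic diagonal blocks, so it is invertible. Hence, after the replacement, $L\otimes\fc$ has a basis $\delta_0,\dots,\delta_{2m-1}$ such that $(\delta_l\tau_j)$ is the identity matrix. The brackets of the $\delta_l$ lie in $L\otimes\fc$ and kill the $\tau_j$, so they are $0$. The first $m$ of the $\delta_l$ span the annihilator of $\tau_m,\dots,\tau_{2m-1}$, which is $L\otimes\fb$. The same holds over each $L_i$. Now Lemma~\ref{lem:groebner} applies.

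In the free case, take a Gr\"obner basis for the rows of $N$, with respect to an order that compares heights first, and let $r$ bound its heights. The standard terms (those that are not multiples of leading terms) form a basis of $M$, and of almost all $M_i$. Let $M(d)$ be the span of those of height at most $d$. Every left multiple of a standard term of height at least $r$ is standard.

Let $h$ be the height of $u$ in $D_L$, and let $u'$ be its part of height $h$. Suppose $\omega$ is standard of height $d$, where $d\geq r$. By~\eqref{eqn:mu},
\begin{equation*}
\mu(1\otimes\omega)\equiv1\otimes S(u')\omega\pmod{D_L(1\otimes M(d+h-1))}.
\end{equation*}
The elements $S(u')\omega$, for the various such $\omega$, are non-zero combinations of disjoint sets of standard terms of height $d+h$. It follows that, when $d\geq r$, the inverse image of $D_L(1\otimes M(d+h))$ under $\mu$ is $D_L(1\otimes M(d))$. So the cokernel of the finite matrix of
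\begin{equation*}
\mu\colon D_L(1\otimes M(d))\longrightarrow D_L(1\otimes M(d+h))
\end{equation*}
embeds in $V\otimes M$. In the same way, the cokernels of almost all of its components embed in the $V\otimes M_i$. For large $d$, the cokernel contains $w$, and again Lemma~\ref{lem:groebner} applies.
\end{proof}

\subsection{Adding derivations}

Suppose $\g$ arises from $\h$ by one stage~\eqref{eqn:step}, where $\h$ is triangular over $\fb$. Let $E$ be the $\fb$-module generated by $\h$ and the $t_j$, with the relations~\eqref{eqn:step}. Compatibility means that the sequence
\begin{equation*}
0\longrightarrow\h\longrightarrow E\longrightarrow V\longrightarrow0
\end{equation*}
is exact after tensoring with any field. To make an $\h$-field $L$ into a $\g$-field is to extend the action of $\h$ to a $\fb$-linear map from $E$ to the derivations of $L$. Equivalently, it is to give a $D_L$-linear map $\lambda\colon E\otimes\Omega_L\to L$ such that $\lambda(g\otimes\dee a)=ga$ when $g\in\h$. If $\lambda$ is defined only on a submodule that includes $\h\otimes\Omega_L$, let us call it a \textbf{partial action}.

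Suppose $L/K$ is a separable extension of $\h$-fields. Then $L\otimes_K\Omega_K$ embeds in $\Omega_L$, with image $L\Omega_K$. Let
\begin{equation*}
W(L/K)=\h\otimes\Omega_L+E\otimes L\Omega_K.
\end{equation*}
The two summands meet in $\h\otimes L\Omega_K$, and
\begin{equation}\label{eqn:quotient}
(E\otimes\Omega_L)/W(L/K)=V\otimes\Omega_{L/K}.
\end{equation}
So a $D_K$-linear map $E\otimes\Omega_K\to L$ that agrees with the action of $\h$ determines a partial action on $L$ with domain $W(L/K)$.

\begin{lemma}\label{lem:extend}
Every partial action on an $\h$-field $L$ is induced by a $\g$-field that is a purely transcendental extension of $L$.
\end{lemma}

\begin{proof}
By induction on the number of stages, every $\fb$-field embeds in an $\h$-field. For each field $\kappa$, the algebra $\kappa\otimes\fb$ acts faithfully on the fraction field of $\Sym_{\kappa}(\kappa\otimes U)$. Taking for $\kappa$ the subfield of $L$ generated by $k$, we see that $L\otimes\fb$ embeds in $L\otimes\h$.

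By Lemma~\ref{lem:linear} then, the partial action extends to a map $E\otimes\Omega_L\to L^{(1)}$, where $L^{(1)}$ is a purely transcendental $\h$-field extension of $L$. This determines a partial action on $L^{(1)}$ with domain $W(L^{(1)}/L)$. Repeat, and take the union of the fields.
\end{proof}

By a \textbf{clause}, I mean a condition of the following kind on a tuple from an extension $L$ of $K$:
\begin{quote}
the $D_L$-relations of the elements $v_j\otimes\dee x_l$ of $V\otimes\Omega_{L/K}$ are generated by the rows of $\rho$.
\end{quote}
Here $V$ is any admissible module, the $v_j$ are its given generators, the $x_l$ are some of the unknowns, and $\rho$ is a matrix of operators whose coefficients are also among the unknowns. A clause that holds in $L$ holds in every separable extension $L'$ of $L$, since $L'\otimes_L\Omega_{L/K}$ embeds in $\Omega_{L'/K}$. An \textbf{augmented system} is a finite set of differential equations and clauses.

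\begin{theorem}\label{thm:main}
Suppose $\g$ is triangular over $\fb$, and $K$ is an ultraproduct of $\g$-fields $K_i$. If an augmented system over $K$ is soluble in a separable extension of $K$, then, for almost all $i$, its component is soluble in a separable extension of $K_i$.
\end{theorem}

\begin{proof}
Let $L$ be the given extension. We are free to add unknowns, equations, and clauses, as long as the solution in $L$ extends to them. Note that any identity among given elements of $V\otimes\Omega_{L/K}$ is implied by finitely many polynomial equations over $K$ that hold among elements of $L$. This is because $L$ is a direct limit of finitely presented algebras, and the formation of differentials commutes with direct limits. The same is true of $E\otimes\Omega_L$, with equations over $k$.

\emph{Suppose first $\g=\fb$.} In each clause, we may assume that $\rho$ is a monic Gröbner basis at the given solution. Indeed, we can introduce such a basis, with equations saying that it is monic and that it and the old matrix are multiples of one another. We may also assume that the equations imply, in every extension of $K$, that the rows of $\rho$ are relations of the tuple $w$ of tensors named in the clause.

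Take $F$ and $R\to L$ as in Lemma~\ref{lem:exist}. The equations hold in $K(F)$. I claim that the clauses hold there too. As $\rho$ is monic, each relation of $w$ over $K(F)$ reduces, \emph{modulo} $\rho$, to a linear relation among the elements $\theta w_l$ that correspond to standard terms. These elements come from $V\otimes\Omega_{R/K}$, which is a free $R$-module, since $R$ is a polynomial ring over a field. Their images in $V\otimes\Omega_{L/K}$ are linearly independent, because the clause holds in $L$. So any finitely many of them have a maximal minor with non-zero image in $L$. Hence they are linearly independent over $K(F)$, and the claim follows.

By Lemma~\ref{lem:lift}, almost all $K_i(F_i)$ are separable extensions in which the equations hold, and $K(F)$ embeds in their ultraproduct. By~\eqref{eqn:omega}, their modules of differentials are presented by the components of the matrix that presents $\Omega_{K(F)/K}$. By Lemma~\ref{lem:uniform}, the clauses hold in almost all $K_i(F_i)$.

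\emph{Suppose now $\g$ arises from $\h$ by one stage,} and the theorem holds for $\h$. By naming subterms, we can write our system as an augmented system $\Psi$ for $\h$, together with the equations
\begin{equation}\label{eqn:txy}
t_jx_l=y_{jl},
\end{equation}
where the $x_l$ and $y_{jl}$ are some of the unknowns. Let $\tilde w$ be the tuple of the $t_j\otimes\dee x_l$ in $E\otimes\Omega_L$, and let $w$ be its image in $V\otimes\Omega_{L/K}$. By Lemma~\ref{lem:finite}, the relations of $w$ are generated by the rows of a finite matrix $\rho$. Add to $\Psi$ the clause that says so.

By~\eqref{eqn:quotient}, for each row $\pi$ of $\rho$, there is an identity
\begin{equation}\label{eqn:row}
\pi\tilde w=\sum_{\alpha}g_{\alpha}\otimes a_{\alpha}\,\dee b_{\alpha}
+\sum_{\gamma}\varepsilon_{\gamma}\otimes a'_{\gamma}\,\dee c_{\gamma},
\end{equation}
where $g_{\alpha}\in\h$, $\varepsilon_{\gamma}\in E$, $c_{\gamma}\in K$, and the other elements are in $L$. As $L$ is a $\g$-field in which~\eqref{eqn:txy} holds, it follows that
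\begin{equation}\label{eqn:value}
\pi\bm y=\sum_{\alpha}a_{\alpha}\,g_{\alpha}(b_{\alpha})
+\sum_{\gamma}a'_{\gamma}\,\varepsilon_{\gamma}(c_{\gamma}).
\end{equation}
Add to $\Psi$ unknowns and equations that imply~\eqref{eqn:row}, and add also~\eqref{eqn:value}. Since the $\varepsilon_{\gamma}(c_{\gamma})$ are parameters from $K$, we still have a system for $\h$. By inductive hypothesis, almost all of its components have solutions in separable $\h$-field extensions $L_i$ of the $K_i$.

The action of $\g$ on $K_i$ determines a partial action $\lambda_i$ on $L_i$ with domain $W(L_i/K_i)$. By the new clause, the rows of operators that take $\tilde w$ into this domain are generated by the rows of $\rho$. By~\eqref{eqn:row} and~\eqref{eqn:value}, each row $\pi$ of $\rho$ satisfies $\lambda_i(\pi\tilde w)=\pi\bm y$. So $\lambda_i$ extends to a partial action that takes $\tilde w$ to $\bm y$. By Lemma~\ref{lem:extend}, this is induced by a $\g$-field that is purely transcendental over $L_i$. That field is a separable extension of the $\g$-field $K_i$, and both $\Psi$ and~\eqref{eqn:txy} hold in it.
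\end{proof}

\begin{corollary}\label{cor:main}
If $\g$ is triangular over $\fb$, then $\gDF$ has a model-companion.
\end{corollary}

\begin{proof}
Let $K$ be an ultraproduct of existentially closed $\g$-fields $K_i$. If a system of equations over $K$ is soluble in an extension, that extension is separable, by Lemma~\ref{lem:separable}. By the theorem, almost all components are soluble in extensions of the $K_i$, hence in the $K_i$. So the system is soluble in $K$. Now apply Lemma~\ref{lem:ultra}.
\end{proof}

When $k=\mathbb Z$ and $\g$ is abelian and equal to $\fb$, this is Pierce's theorem.

\begin{corollary}\label{cor:one}
Let $w$ be a Lie polynomial over a field $k$, of any characteristic, that has degree one in at least one of its variables. Then the theory of fields with derivations satisfying $w=0$ has a model-companion.
\end{corollary}

\begin{proof}
Let $t$ be such a variable, and let $\fb$ be free on the others. Then $w=u\cdot t-v$ for some non-zero $u$ in $U$ and some $v$ in $\fb$.
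\end{proof}

In particular, the conclusion holds for every multilinear relation, and for every relation of total degree at most two. By Theorem~\ref{thm:quadratic}, the degree one in the corollary cannot be raised to two.

\end{document}
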